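# A finiteness theorem for the cohomology of differentiable stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cohomology of a Lie groupoid with coefficients in a representation up to homotopy depends only on the underlying differentiable stack. Even for compact stacks, it is often infinite-dimensional and not Hausdorff. We introduce *$n$-ellipticity*, a Morita invariant connectivity condition on the set of arrows that expand a conormal covector. We prove that the cohomology of an $n$-elliptic stack, with arbitrary coefficients, is finite-dimensional up to degree $n$ and Hausdorff in degree $n+1$. No properness, regularity or homogeneity is assumed. For actions of discrete groups we prove a partial converse, which shows that the range is sharp. We apply both results to higher rank abelian actions and to actions of lattices on tori.

## 1. Introduction

A **Lie groupoid** $G\rightrightarrows M$ presents a **differentiable stack**, and a **representation up to homotopy** $E$ of $G$ [AC] plays the role of a complex of vector bundles on that stack. The **cohomology** $H(G,E)$ includes the cohomological equations of dynamics, the deformation cohomology of $G$ [CMS], and the first page of Bott's spectral sequence [AC]. M. del Hoyo, C. Ortiz and F. Studzinski, extending a theorem of M. Crainic [C], showed that it belongs to the stack.

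**Theorem 1.1** ([dHOS]). *Pullback along a hypercover $\phi:G'\to G$ identifies $H(G,E)$ with $H(G',\phi^*E)$, for every representation up to homotopy $E$.*

This paper asks when that invariant is **finite-dimensional**. For compact complex manifolds and coherent coefficients the answer is always, by the Cartan–Serre theorem [CS]. For differentiable stacks compactness is not enough. A closed manifold has $H^0=C^\infty(M)$, and the quotient of the circle by a Liouville rotation has a non-Hausdorff $H^1$.

General results exist at two extremes. The higher cohomology of a proper groupoid vanishes [C, AC], and the cohomology of a transitive groupoid is that of a Lie group. In between, infinite-dimensionality is common [AH], and finiteness has been proven for particular families. Among them are lattices acting on principal series [BO], weak stable foliations of algebraic Anosov flows [MM], abelian groups of toral automorphisms [KK] and, in degree one, totally non-symplectic abelian actions [KNT]. Those proofs use representation theory, Fourier series or stable foliations, and they concern special coefficients.

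We give a criterion that makes sense for every Lie groupoid. An arrow $g:x\to y$ acts on the covectors conormal to the orbits, $N^*_x\to N^*_y$. Given a nonzero $\xi\in N^*_x$, consider the set of arrows with $|g\xi|>1$ inside the source fiber of $x$. Roughly, $G$ is **$n$-elliptic** if the source fibers and all these subsets are nonempty and have no reduced homology below degree $n$ at large scale. The precise statement is Definition 2.1, and it is Morita invariant by Proposition 2.2. It is modeled on the invariants of Bieri and Renz [BR], with $\log|g\xi|$ in place of a character.

**Theorem 1.2.** *Let $G$ be an $n$-elliptic Lie groupoid, and let $E=\bigoplus_{j\ge0}E^j$ be any representation up to homotopy. Then $H^k(G,E)$ is finite-dimensional for $k\le n$, and $H^{n+1}(G,E)$ is Hausdorff.*

Any bounded $E$ can be shifted into non-negative degrees. So if $G$ is $n$-elliptic for every $n$, then all its cohomology groups with all coefficients are finite-dimensional, including the deformation cohomology.

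The idea is that a cocycle at frequency $\xi$ is determined, up to coboundaries, by its behavior at much higher frequencies $g\xi$. This is made precise in three steps.

- a) At the level of symbols, the identity of $C(G,E)$ is homotopic to an operator that only involves arrows expanding the given covector by a prescribed factor (Proposition 3.5).
- b) Quantizing this homotopy gives a cochain map $T$, homotopic to the identity, whose essential norm in degrees $\le n$ is less than 1 on Sobolev spaces of large exponent (Proposition 4.4).
- c) For such a $T$, the map $1-T$ has finite-dimensional cokernel on cocycles of degree $\le n$, and it is Fredholm on $n$-cochains modulo cocycles (Proposition 5.2).

*Proof of Theorem 1.2.* By a) and b) we have $1-T=\delta h+h\delta$ with $h$ continuous. Thus $1-T$ sends cocycles to coboundaries, and c) gives the first claim.

Let $Y$ be the Fréchet space of $n$-cochains modulo cocycles. On $Y$ we have $1-T=h\delta$. By c) and the open mapping theorem, this map is a closed embedding on a closed subspace $Y_0$ of finite codimension. Hence $\delta(Y_0)$ is closed in $C^{n+1}(G,E)$, and so is its finite-dimensional extension $\delta(Y)$. ∎

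The range of degrees cannot be improved. In Section 7 we prove the following partial converse.

**Theorem 1.3.** *Let a torsion-free discrete group $\Gamma$ act on a closed manifold $M$, with $\Gamma\ltimes M$ $n$-elliptic. Suppose that $H^{n+1}(\Gamma,\mathbb C\Gamma)\ne0$, and that some covector satisfies $|\gamma\xi|\to\infty$ as $\gamma$ leaves finite sets. Then $H^{n+1}(\Gamma\ltimes M,E)$ is infinite-dimensional for every equivariant vector bundle $E$ of positive rank.*

Ellipticity can be checked by elementary geometry. Here are two consequences, proven in Section 6.

**Corollary 1.4.**

a) *Let $\mathbb Z^l$ or $\mathbb R^l$ act smoothly on a closed manifold. Suppose that $N^*$ is a direct sum of continuous invariant subbundles, any $n+1$ of which (repetitions allowed) are expanded by a common element. Then the cohomology with coefficients in any equivariant vector bundle is finite-dimensional up to degree $n$.*

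b) *Let $D$ be a central division algebra over $\mathbb Q$ with $D\otimes\mathbb R=M_m(\mathbb R)$, $m\geq2$. Let $\Lambda\subset D$ be an order, and $\Gamma$ a torsion-free subgroup of finite index in its units of norm one. Let $E$ be any $\Gamma$-equivariant vector bundle of positive rank on the torus $M=M_m(\mathbb R)/\Lambda$. Then $H^k(\Gamma,C^\infty(M,E))$ is Hausdorff for all $k$, and it is finite-dimensional if and only if $k\neq\frac{m(m+1)}2-1$.*

The action in a) need not be algebraic. For $n=1$ the hypothesis is the totally non-symplectic condition of [KNT]. The range in b) is quadratic in $m$, whereas the real rank is $m-1$.

Several tools are borrowed. Deforming the identity into an operator close to a compact one follows [CS] and Sarkaria [S]. Chain maps that raise a valuation come from [BR]. The fiber integration in Section 3 is that of [dHOS, §6]. Pseudodifferential operators composed with shifts are studied in [AL]. That high regularity dominates an arbitrary cocycle is a principle from hyperbolic dynamics [BT, GL], and our Lemma 4.3 is a simple form of the dyadic estimates of [BT].

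Two questions remain open. Diophantine rotations show that ellipticity is not necessary for finiteness with trivial coefficients, and we do not have a necessary and sufficient condition for finiteness with all coefficients. We have also not treated higher Lie groupoids.

**Organization.** Section 2 defines ellipticity and proves its Morita invariance. Sections 3, 4 and 5 carry out steps a), b) and c). Section 6, which only needs Section 2, gives criteria for ellipticity. Section 7 proves Theorem 1.3.

## 2. Lie groupoids, coefficients and ellipticity

We fix conventions, following [AC, dHOS], and then introduce the main definition. Manifolds are Hausdorff, second countable and of pure dimension. Vector bundles and homology are taken over $\mathbb C$. The real case follows by complexifying.

Let $G\rightrightarrows M$ be a Lie groupoid with source $s$ and target $t$. The manifold $G_p$ consists of the strings
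$$g=(x_p\xleftarrow{g_p}\cdots\xleftarrow{g_1}x_0),$$
and we put $g_{i0}=g_i\cdots g_1$. An increasing injection $\alpha:[q]\to[p]$ induces a **face map** $G_p\to G_q$, which is a surjective submersion. The maps $x_i:G_p\to M$ are examples.

We grade cohomologically, so our $E^j$ is the $E_{-j}$ of [dHOS]. Let $E=\bigoplus_{j\ge0}E^j$ be a bounded graded vector bundle over $M$. Its **cochains** form the Fréchet spaces
$$C^k=C^k(G,E)=\bigoplus_{p+j=k}C^\infty(G_p,x_p^*E^j).$$
A **representation up to homotopy** consists of sections $R_m$ of $\operatorname{Hom}^{1-m}(x_0^*E,x_m^*E)$ over $G_m$, with $R_1$ the identity at units. They define $\delta=\sum_{m\geq0}\delta_m$, where for $c$ of bidegree $(p,j)$
$$
\begin{aligned}
\delta_mc(g)&=(-1)^jR_m(g_{p+m},\dots,g_{p+1})\,c(g_p,\dots,g_1)\qquad(m\ne1),\\
\delta_1c(g)&=(-1)^jR_1(g_{p+1})\,c(d_{p+1}g)+(-1)^{p+j+1}\textstyle\sum_{i=0}^p(-1)^ic(d_ig).
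\end{aligned}\tag{2.1}
$$
The $R_m$ are subject to pointwise structure equations, which say that the coefficient of each face map in $\delta^2$ vanishes. In particular $R_0$ is a differential, and $R_1$ is an action by chain maps up to the homotopy $R_2$.

The **conormal space** $N_x^*\subset T_x^*M$ is the annihilator of the tangent space to the orbit. These spaces form a closed subset $N^*\subset T^*M$, whose rank may jump. The groupoid acts continuously on $N^*$, by the rule
$$s^*\xi=t^*(g\xi)\quad\text{in }T^*_gG_1.\tag{2.2}$$
We fix a Riemannian metric on $M$. When $g$ stays in a compact set, $|g\xi|$ and $|\xi|$ are comparable.

A **complex** on a set $Y$ is a set of tuples $(y_0,\dots,y_q)$ that is closed under deleting entries. It has the usual chain complex. The complex of all tuples is acyclic if $Y\neq\emptyset$. Two maps of complexes $f,f':A\to A'$, given on vertices, agree in homology if $A'$ contains the **prisms** $(fy_0,\dots,fy_i,f'y_i,\dots,f'y_q)$ of all tuples of $A$. An inclusion $A\subset A'$ is **$n$-null** if $A'\ne\emptyset$ and $\tilde H_k(A)\to\tilde H_k(A')$ is zero for $0\le k<n$.

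The letter $L$ always denotes a relatively compact open subset of $G_1$. For $x\in M$, $\xi\in N_x^*$ and $\lambda>0$, define the **Rips complexes**
$$
\begin{aligned}
\Delta_x(L)&=\{(g_0,\dots,g_q): s(g_i)=x,\ g_ig_j^{-1}\in L\text{ for all }i,j\},\\
\Delta_\xi(L,\lambda)&=\{(g_0,\dots,g_q)\in\Delta_x(L):|g_i\xi|>\lambda\text{ for all }i\}.
\end{aligned}
$$
The case $i=j$ confines the targets $t(g_i)$ to a compact set.

**Definition 2.1.** Let $n\geq0$. The groupoid $G$ is **$n$-elliptic** if for every $L$ there are $L'\supset L$ and $\varepsilon\in(0,1]$ such that:

- (E1) $\Delta_x(L)\subset\Delta_x(L')$ is $n$-null for every $x\in M$;
- (E2) $\Delta_\xi(L,1)\subset\Delta_\xi(L',\varepsilon)$ is $n$-null for every nonzero $\xi\in N^*$.

Rescaling $\xi$ shows that $\Delta_\xi(L,\lambda)\subset\Delta_\xi(L',\varepsilon\lambda)$ is then $n$-null for every $\lambda$.

**Proposition 2.2.** *Being $n$-elliptic does not depend on the metric and is a Morita invariant.*

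*Proof.* It is enough to treat a hypercover, so let $G'$ be the pullback of $G$ along a surjective submersion $\phi:M'\to M$, with arbitrary metrics. The map $\phi^*$ identifies conormal spaces equivariantly, with comparable norms over compact subsets of $M'$.

Choose a set-theoretic section $\sigma$ of $\phi$ that preserves relative compactness. For $x'\in M'$ and $x=\phi(x')$, the projection $\phi:s^{-1}(x')\to s^{-1}(x)$ has the section $\hat\sigma(g)=(\sigma(tg),g,x')$. Both $\phi$ and $\hat\sigma$ send $\Delta(L)$ into some $\Delta(L')$, and $\Delta_\xi(L,\lambda)$ into some $\Delta_\xi(L',\varepsilon\lambda)$, with $L'$ and $\varepsilon$ depending only on $L$. The prisms between $\hat\sigma\phi$ and the identity satisfy the same bounds. So a cycle on either side can be moved to the other side, filled there, and moved back, with uniform control. ∎

**Example 2.3.**

a) $G$ is 0-elliptic if and only if some compact $K\subset M$ meets every orbit, and $\sup\{|g\xi|:t(g)\in K\}=\infty$ for every nonzero $\xi\in N^*$. By Theorem 1.2, this alone makes $H^1(G,E)$ Hausdorff.

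b) If $G$ is transitive then (E2) is vacuous, and (E1) is a compactness property of the isotropy group, of the kind studied in [AT, BHQ].

c) Let a discrete group act on $\mathbb R$ by $\gamma x=e^{-\chi(\gamma)}x$. The relevant complexes are the Rips complexes of the group and of the half-spaces $\{\chi>a\}$. This is the setting of [BR].

## 3. Formal operators and their homotopies

This section is algebraic. We prove an acyclic carrier theorem for operators on $C(G,E)$, and apply it three times to obtain step a).

Let $\Sigma=(N^*\setminus0)/\mathbb R_{>0}$. We consider three groupoids $Z$, each with a projection $\psi:Z\to G$.

- (i) $Z=G$.
- (ii) $Z$ is the pullback of $G$ along $s:G_1\to M$, so $Z_p=\{(g,\ell_0,\dots,\ell_p):g\in G_p,\ s(\ell_i)=x_i(g)\}$.
- (iii) $Z=G\ltimes\Sigma$.

In case (iii) we identify $Z_p$ with the closed subset
$$\Sigma_p=\{(g,[x_0^*\xi]):0\neq\xi\in N^*_{x_0(g)}\}$$
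of the cosphere bundle $S^*G_p$. By (2.2), $x_0^*\xi=x_i^*(g_{i0}\xi)$ for every $i$.

Let $\mathcal O$ be the sheaf of smooth functions on $Z_p$. In case (iii) this means restrictions of smooth functions on $S^*G_p$. It has partitions of unity, and face maps preserve it. Put $\bar Z_p=Z_p$ in cases (i) and (ii), and $\bar Z_p=G_p$ in case (iii). Write $\bar z\in\bar Z_p$ for the image of $z\in Z_p$.

A **vertex** at $z$ is a germ at $\bar z$ of a smooth map $v:\bar Z_p\to G_1$ with $s\circ v=x_0$. Here $x_0$ is the first object of the underlying string in $G$. Let $\mathcal D_z$ be the complex of all tuples of vertices. A tuple $v=(v_0,\dots,v_q)$ defines a germ of a map
$$\tau_v=(v_qv_{q-1}^{-1},\dots,v_1v_0^{-1}):\bar Z_p\to G_q,$$
with $\tau_v=t\circ v_0$ if $q=0$. The faces of $\tau_v$ are the maps defined by the subtuples of $v$.

**Definition 3.1.** A **formal operator** from degree $k$ to degree $l$ consists of a section over each $Z_p$, $p\le l$, of the following sheaf. Its stalk at $z$ consists of the finite formal sums $\sum a_v[v]$, where $v=(v_0,\dots,v_q)\in\mathcal D_z$ and $a_v$ is a germ of an $\mathcal O$-section of $\operatorname{Hom}((tv_q)^*E^{k-q},x_p^*E^{l-p})$.

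In cases (i) and (ii), a formal operator defines a continuous map $C^k(G,E)\to C^l(Z,\psi^*E)$, namely $c\mapsto\sum a_v\tau_v^*c$.

In all three cases we can compose with $\delta$ on either side. To form $A\delta$, expand $\tau_v^*\delta$ by (2.1) in terms of subtuples of $v$. To form $\delta A$, use (2.1) and pull back along face maps. If $d$ is the face map of $\alpha$, a vertex $v$ at $dz$ pulls back to the vertex $d^*v=(v\circ d)\,g_{\alpha(0)0}$ at $z$, and $\tau_{d^*v}=\tau_v\circ d$.

Let $\mathbb 1$ be the formal operator given by the tuple $(g_{00},\dots,g_{p0})$ with the identity as coefficient. It represents $\psi^*$. Since the structure equations are pointwise, we have
$$A\delta\delta=0,\qquad\delta\delta A=0,\qquad(\delta A)\delta=\delta(A\delta),\qquad\delta\mathbb 1=\mathbb 1\delta.$$

**Definition 3.2.** A **carrier** $\mathcal K$ is a family of subcomplexes $\mathcal K_z\subset\mathcal D_z$, for $z\in Z_p$ and $p\geq0$, with two properties. First, a tuple that belongs to $\mathcal K_z$ belongs to $\mathcal K_{z'}$ for $z'$ near $z$. Second, $d^*\mathcal K_{dz}\subset\mathcal K_z$ for every face map $d$. A formal operator is **carried** by $\mathcal K$ if its germs only involve tuples of $\mathcal K$. An inclusion of carriers is $n$-null if it is so at every $z$.

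If $A$ is carried by $\mathcal K$, then so are $A\delta$ and $\delta A$.

**Lemma 3.3.** *Let $\mathcal K^0\subset\dots\subset\mathcal K^{n+1}$ be $n$-null inclusions of carriers. Let $A$ be a formal operator from degree $k\le n$ such that $A\delta$ is carried by $\mathcal K^0$. Then $A=h\delta+A'$ with $A'$ carried by $\mathcal K^{n+1}$.*

*Proof.* The map $h\mapsto h\delta$ is $\mathcal O$-linear. Using a partition of unity, it is enough to solve the problem in one stalk. Trivializing the target bundle, we may also treat each row of $A$ separately.

Rows form a chain complex $\mathcal C(\mathcal D_z)$, with differential $A\mapsto A\delta$. In bidegree $(q,j)$ it has one copy of $\mathcal O_z\otimes(tv_q)^*(E^j)^*$ for each $v=(v_0,\dots,v_q)$. A row of $A$ is a $k$-cycle of $\mathcal C(\mathcal D_z)/\mathcal C(\mathcal K^0_z)$. We must show that it bounds modulo $\mathcal C(\mathcal K_z^{n+1})$.

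Filter these quotients by $q$. The first page of the spectral sequence consists of relative chains with coefficients in the $R_0$-homology of $\mathcal O_z\otimes(tv)^*E^*$. The maps $R_1(v'v^{-1})$ make this homology a representation of the pair groupoid on the set of vertices. It is therefore a constant coefficient system, say $\mathcal H_j$, and
$$E^2_{q,j}=H_q(\mathcal D_z,\mathcal K^i_z)\otimes_{\mathbb C}\mathcal H_j .$$

Since $\mathcal D_z$ is acyclic, an $n$-null inclusion induces zero on $H_q(\mathcal D_z,-)$ for $q\le n$. So it induces zero on $E^\infty$ in total degree $k$, and it lowers the filtration of $k$-th homology by one. That filtration has $k+1\le n+1$ steps. ∎

**Lemma 3.4.** *Let $\mathcal K^0\subset\dots\subset\mathcal K^N$ be $n$-null inclusions, with $N=(n+1)^2$. There is a formal operator $h$ of degree $-1$ such that $\mathbb 1-\delta h-h\delta$ is carried by $\mathcal K^N$ in degrees $\le n$.*

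*Proof.* Write $h_k$ for the component from degree $k$, and put $A_k=\mathbb 1-\delta h_k-h_{k+1}\delta$. Start with $h_0=0$ and $A_{-1}=0$. Suppose that $h_0,\dots,h_k$ have been chosen, with $k\le n$, so that $A_{k-1}$ is carried by $\mathcal K^{k(n+1)}$. Then
$$(\mathbb 1-\delta h_k)\delta=\delta(\mathbb 1-h_k\delta)=\delta A_{k-1}$$
is carried by the same carrier. Lemma 3.3 gives $h_{k+1}$ such that $A_k$ is carried by $\mathcal K^{(k+1)(n+1)}$. Finally set $h_k=0$ for $k>n+1$. ∎

Fix a smooth family $\mu$ of densities of total mass one on the source fibers, such that $s$ is proper on its support. If $G$ is étale, take the point mass at the units. For $g\in G_p$ and $\xi\in N^*_{x_0(g)}$, put
$$m(g,\xi)=\min_i|g_{i0}\xi|.$$
Homotopies of cochain maps are always understood to be continuous.

**Proposition 3.5.** *Let $G$ be $n$-elliptic.*

a) *There are a set $L_F$ and a cochain map $F$ on $C(G,E)$, homotopic to the identity, which in degrees $\le n$ is a locally finite sum of terms $a\,\tau_u^*$. Here $a$ has compact support in the domain of the tuple $u$, and $u(g)\in\Delta_{x_0(g)}(L_F)$ for $g\in\operatorname{supp}a$.*

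b) *There is a cochain map $S$, homotopic to the identity, which in degrees $\le n$ is a finite sum of operators*
$$c\mapsto\int a(g,\ell)\,c(\tau_v(g,\ell))\,d\mu(\ell_0)\cdots d\mu(\ell_p),$$
*where $a$ is smooth and $v=(\ell_{i_0}g_{i_00},\dots,\ell_{i_q}g_{i_q0})$ with $i_0<\dots<i_q$.*

c) *There is a set $L_Q$ with the following property. For every $\lambda>0$ there is a formal operator $h$ over $G\ltimes\Sigma$ such that $\mathbb 1-\delta h-h\delta$ is carried, in degrees $\le n$, by*
$$\mathcal K^\lambda_{(g,[x_0^*\xi])}=\{v:v(g)\in\Delta_\xi(L_Q,\lambda\,m(g,\xi))\}.$$

*Proof.* Evaluation at $\bar z$ maps the vertices at $z$ onto a source fiber. Choosing a section and using prisms, we see that the preimage of a Rips complex under evaluation has the same homology as that complex.

a) Iterating (E1) gives $L_0\subset\dots\subset L_N=L_F$. The preimages of the complexes $\Delta_{x_0(g)}(L_i)$ are carriers in case (i), with $n$-null inclusions. Apply Lemma 3.4 and a partition of unity.

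b) If $G$ is étale, take $S=\mathrm{id}$. Otherwise work in case (ii). The $p+1$ vertices $\ell_ig_{i0}$ are distinct germs. Their increasing tuples form a carrier whose stalks are $p$-simplices, hence acyclic. Lemma 3.4, with all $\mathcal K^i$ equal to this carrier, gives an operator $h$.

Let $\psi_*$ be integration over $\ell_0,\dots,\ell_p$ against $\mu$. By Fubini's theorem it is a cochain map, and $\psi_*\psi^*=\mathrm{id}$. Take
$$S=\psi_*(\psi^*-\delta h-h\delta)=\mathrm{id}-\delta\psi_*h-\psi_*h\delta .$$

c) Iterating (E2) gives $L_0\subset\dots\subset L_N=L_Q$ and $b_0\ge\dots\ge b_N=1$ such that $\Delta_\xi(L_i,b_i\lambda)\subset\Delta_\xi(L_{i+1},b_{i+1}\lambda)$ is $n$-null for all $\xi\neq0$ and all $\lambda$. The preimages of $\Delta_\xi(L_i,b_i\lambda\,m(g,\xi))$ are carriers in case (iii). Indeed, they are defined by open conditions, and $m$ does not decrease on passing to a face. Apply Lemma 3.4. ∎

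It will be essential that $L_Q$ does not depend on $\lambda$.

## 4. Quantizing the homotopy

We now turn the formal operator of Proposition 3.5 c) into an actual one and estimate the result. This is step b).

We use the standard calculus of wave front sets and classical pseudodifferential operators [H, Chapters 8 and 18]. We write $W^r$ for the $L^2$ Sobolev space of integer order $r\ge0$. In a pair $(\eta,\zeta)$ of the wave front relation $\mathrm{WF}'$ of an operator, $\eta$ is the output covector and $\zeta$ is the input covector.

An **admissible sum** is a sum of terms $P\tau_v^*$, locally finite in the output variable. Here $v$ is a tuple of vertices defined on an open set $U\subset G_p$, and $P$ is a pseudodifferential operator of order zero whose kernel has compact support in $G_p\times U$. It defines a continuous operator on smooth cochains. Its **symbol** is the formal operator $\sum\sigma(P)|_{\Sigma_p}[v]$ over $G\ltimes\Sigma$. The sum is **negligible** if each principal symbol $\sigma(P)$ vanishes on $\Sigma_p$.

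**Lemma 4.1.**

a) *A formal operator carried by $\mathcal K$ is the symbol of an admissible sum in which $v\in\mathcal K_z$ whenever $z\in\mathrm{WF}(P)\cap\Sigma_p$.*

b) *If $A$ is an admissible sum with symbol $a$, then $A\delta$ and $\delta A$ are given by admissible sums with symbols $a\delta$ and $\delta a$.*

c) *An admissible sum with zero symbol defines the same operator as a negligible one.*

*Proof.* a) Write the formal operator as a locally finite sum of terms $a[v]$, where $a$ has compact support in an open set on which $v$ belongs to $\mathcal K$. Extend $a$ to $S^*G_p$, so that its support lies over the domain of $v$ and meets $\Sigma_p$ only in that open set. Then quantize without enlarging the microsupport.

b) The claim for $A\delta$ is immediate. For $\delta A$, let $d:G_{p'}\to G_p$ be a face map and $\chi$ a cutoff with small support in $G_{p'}$. It is enough to write
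$$\chi\,d^*P=P'd^*,\qquad\sigma(P')(d^*\eta)=\chi\,\sigma(P)(\eta),$$
with the kernel of $P'$ compactly supported in $G_{p'}\times d^{-1}(U)$.

An operator with a smooth kernel compactly supported in $G_{p'}\times U$ factors through $d^*$, by integration along the fibers of $d$. So we can ignore such operators and work in coordinates where $d(x,y)=x$ and $P=a(x,D_x)$. Take a bump function $\rho$ equal to 1 near 0. Then
$$a(x,\xi)\,\rho\big(|\eta|^2/(1+|\xi|^2)\big)$$
is a classical symbol in $(\xi,\eta)$, and its operator acts as $P$ on functions independent of $y$. Inserting cutoffs gives $P'$, up to a smooth kernel.

c) Fix $g\in G_p$ and multiply on the left by a cutoff supported near $g$. Only finitely many terms survive. Up to terms with $P$ smoothing, their inputs are also localized near $g$. Group together the terms whose tuples have the same germ at $g$. The total symbol of each group vanishes on $\Sigma_p$ near every point above $g$. Since $\Sigma_p\to G_p$ is proper, it vanishes on $\Sigma_p$ above a neighborhood of $g$. A partition of unity finishes the proof. ∎

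The maps $\tau_v$ need not be submersions, so $\tau_v^*$ need not be bounded on Sobolev spaces. The operator $S$ corrects this. An **averaging operator** from $G_q$ to $G_p$ is one of the form
$$Ac(w)=\int b(w,g_0,\dots,g_q)\,c(g_qg_{q-1}^{-1},\dots,g_1g_0^{-1}).$$
The integral is over $g_0,\dots,g_q\in s^{-1}(x_0(w))$, and $b$ is a smooth, compactly supported, matrix-valued density. For $q=0$ the argument of $c$ is $t(g_0)$.

**Lemma 4.2.** *An averaging operator $A$ is bounded on every $W^r$. Every element of $\mathrm{WF}'(A)$ has the form*
$$(x_0^*\xi,\;x_0^*(g_0\xi)),\qquad(w,g_0,\dots,g_q)\in\operatorname{supp}b,\quad0\ne\xi\in N^*_{x_0(w)}.$$
*If $P$ has order zero and compactly supported kernel, and $\sigma(P)$ vanishes on $\Sigma_p$, then $PA$ is compact on every $W^r$.*

*Proof.* Write $Ac=\pi_*(b\,\tau^*c)$, where $\pi$ and $\tau$ are the two maps from the manifold of tuples $(w,g_0,\dots,g_q)$ to $G_p$ and $G_q$. Both are submersions, which gives boundedness.

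The kernel of $A$ is the pushforward of a smooth density. So any $(\eta,\zeta)\in\mathrm{WF}'(A)$ satisfies $\pi^*\eta=\tau^*\zeta$ at some point of $\operatorname{supp}b$. Varying $g_1,\dots,g_q$ shows that $\zeta=x_0^*\xi'$ for a covector $\xi'$ at $t(g_0)$. Varying $g_0$ shows that $\xi'\in N^*$. Put $\xi=g_0^{-1}\xi'$. By (2.2) we have $\tau^*\zeta=\pi^*x_0^*\xi$, hence $\eta=x_0^*\xi$.

For the last claim, write $P=P_1+P_2$, where $\mathrm{WF}(P_1)$ misses $\Sigma_p$ and $\sup|\sigma(P_2)|$ is as small as we like. Then $P_1A$ has a smooth kernel. The distance from $P_2$ to the compact operators on $W^r$ is at most a constant times $\sup|\sigma(P_2)|$. So $PA$ is a limit of compact operators. ∎

On a Euclidean space, let $\Pi_j$ be the Fourier projection onto $2^j\le(1+|\eta|^2)^{1/2}<2^{j+1}$, for $j\geq0$. We give $W^r$ the norm $\|u\|_r^2=\sum_j4^{jr}\|\Pi_ju\|_{L^2}^2$.

**Lemma 4.3.** *Let $A$ be an $L^2$-bounded operator between Euclidean spaces, with compactly supported kernel, such that $|\zeta|>3|\eta|$ on $\mathrm{WF}'(A)$. Then on $W^r$, $r\ge1$, it is the sum of a compact operator and one of norm at most $\|A\|_{L^2}/(2^r-1)$.*

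*Proof.* For each $l\ge1$, the operator $\sum_j\Pi_jA\Pi_{j+l}$ has norm at most $2^{-lr}\|A\|_{L^2}$ on $W^r$. Summing over $l$ gives the stated bound.

What remains is $\sum_{i\le j}\Pi_jA\Pi_i$. Its kernel in Fourier variables is that of $A$, restricted to a region contained in the union of a bounded set and the cone $|\zeta|\le3|\eta|$. There it decays rapidly [H, Proposition 8.1.3]. So this part is Hilbert–Schmidt on $W^r$. ∎

The **essential norm** of an operator is its distance to the compact operators.

**Proposition 4.4.** *Let $G$ be $n$-elliptic. There is a cochain map $T$ on $C(G,E)$, homotopic to the identity, with the following property. For each $k\le n$ there are a finite sum $B^r$ of Euclidean Sobolev spaces of order $r$, and maps*
$$\iota:W^r_{loc}\to B^r,\qquad T':B^r\to W^r_{loc},$$
*independent of $r$ and continuous for every $r$, such that $T=T'\iota$ on $C^k$, and $\hat T=\iota T'$ has essential norm less than 1 on $B^r$ for all large $r$. Here $W^r_{loc}$ denotes the $k$-cochains of local class $W^r$.*

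*Proof.* Take $F$ and $S$ from Proposition 3.5. There is a compact set $K\subset G_0\sqcup\dots\sqcup G_n$ such that, in degrees $\le n$, $FSc$ depends only on $c|_K$. Cover $K$ by finitely many charts that trivialize the bundles. Let $\iota$ multiply by cutoffs and read the result in these charts. Let $j$ multiply by cutoffs and transplant back. Choose the cutoffs so that $j\iota c=c$ on $K$. Then $FS=FSj\iota$. All this is fixed before $\lambda$ is chosen.

Given $\lambda$, quantize the formal operator of Proposition 3.5 c) to an admissible sum $h_Q$. Put
$$Q=\mathrm{id}-\delta h_Q-h_Q\delta,\qquad T=QFS,\qquad T'=Tj .$$
Then $T$ is homotopic to the identity, and $T=T'\iota$ in degrees $\le n$. By Lemma 4.1, in those degrees $Q=Q'+Q''$. Here $Q''$ is negligible, and the terms of $Q'$ satisfy $v\in\mathcal K^\lambda_z$ for $z\in\mathrm{WF}(P)\cap\Sigma_p$.

Compose a term $P\tau_v^*$ of $Q$, a term $a\tau_u^*$ of $F$, and a term of $S$. Integrate out the unused variables $\ell_i$, and change the others to
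$$g_e=\ell_{i_e}\cdot u_{i_e}(\tau_v(w))\cdot v_0(w).\tag{4.1}$$
The result is $PA$ with $A$ an averaging operator. So $T'$ is continuous for every $r$, and $\hat T$ is a finite sum of terms $\iota PAj$. By Lemma 4.2, the terms coming from $Q''$ are compact.

Consider a term coming from $Q'$, and a pair $(\eta,\zeta)$ in its wave front relation. By Lemma 4.2, $\eta=x_0^*\xi$ is based at some $w$, its ray lies in $\mathrm{WF}(P)\cap\Sigma_p$, and $\zeta=x_0^*(g_0\xi)$ with $g_0$ as in (4.1). Hence
$$v(w)\in\Delta_\xi(L_Q,\lambda\,m(w,\xi)).$$
In particular $\tau_v(w)$ lies in a compact set determined by $L_Q$. Only finitely many terms of $F$ meet this set. So the factor $\ell_{i_0}u_{i_0}(\tau_v(w))$ in (4.1) lies in a compact set of arrows that does not depend on $\lambda$. The base points of $\eta$ and $\zeta$ lie in the supports of the fixed cutoffs. Therefore
$$|\zeta|\ge c_1|g_0\xi|\ge c_2|v_0(w)\xi|>c_2\lambda\,m(w,\xi)\ge c_3\lambda|\eta|,$$
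with positive constants independent of $\lambda$.

Fix $\lambda\ge3/c_3$. By Lemma 4.3, the essential norm of $\hat T$ on $B^r$ is at most $C/(2^r-1)$, with $C$ independent of $r$. ∎

## 5. From Sobolev cochains to smooth cochains

This short section applies Riesz theory to the operator of Proposition 4.4 and gives step c). Fix $k\le n$. We take $r$ large enough that the essential norm is less than 1 from order $r$ on, and that cochains of class $W^r_{loc}$ are continuous. Put $B^\infty=\bigcap_rB^r$.

**Lemma 5.1.**

a) *If $u\in B^r$ and $(1-\hat T)u\in B^\infty$, then $u\in B^\infty$.*

b) *There is a closed subspace $B_1\subset B^r$ of finite codimension with the following property. If $c\in C^k$ and $\iota c\in B_1$, then $b=\sum_{i\ge0}T^ic$ converges in $W^r_{loc}$, is smooth, and satisfies $(1-T)b=c$. Moreover $b=c+T'u$ with $\|u\|_r\le C\|\iota c\|_r$.*

*Proof.* a) The operator $1-\hat T$ is Fredholm of index zero on both $B^r$ and $B^{r+1}$. The dense inclusion $B^{r+1}\subset B^r$ is injective on kernels and surjective on cokernels. As the indices agree, it is bijective on both. This gives $u\in B^{r+1}$, and we iterate.

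b) The essential spectral radius of $\hat T$ is less than 1. So $\hat T$ has a closed invariant subspace $B_1$ of finite codimension on which its spectral radius is less than 1. Put $u=\sum_i\hat T^i\iota c$. Then $(1-\hat T)u=\iota c$, so $u\in B^\infty$ by a). The claims follow from $T^{i+1}=T'\hat T^i\iota$. ∎

**Proposition 5.2.** *Let $\mathcal Z^k\subset C^k$ be the space of cocycles. Then $1-T$ has finite-dimensional cokernel on $\mathcal Z^k$, and finite-dimensional kernel and cokernel on $C^k/\mathcal Z^k$.*

*Proof.* If $c$ is a cocycle with $\iota c\in B_1$, then the cochain $b$ of Lemma 5.1 is a locally uniform limit of cocycles. So it is a smooth cocycle with $(1-T)b=c$. This proves the first claim.

By Lemma 5.1 a), $1-\iota T'$ has finite-dimensional kernel and cokernel on $B^\infty$. These are isomorphic, through $\iota$, to the kernel and cokernel of $1-T'\iota$ on $C^k$. The snake lemma gives the second claim. ∎

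## 6. Elliptic actions

We give two criteria for ellipticity and deduce Corollary 1.4.

In this section $\Gamma$ is a Lie group, possibly discrete, acting on a closed manifold $M$. We assume that $\Gamma$ also acts properly, cocompactly and isometrically on a contractible Riemannian manifold $X$, with base point $o$.

Every source fiber of $\Gamma\ltimes M$ is a copy of $\Gamma$. The sets $L=\{\gamma:d(o,\gamma o)<D\}\times M$ are cofinal, and we write $\Delta(D)$ and $\Delta_\xi(D,\lambda)$ for their Rips complexes. Thus $\Delta(D)$ consists of the tuples whose points $\gamma_i^{-1}o$ are at mutual distance less than $D$. On such a tuple, $\log|\gamma_i\xi|$ varies by an amount bounded in terms of $D$.

**Lemma 6.1.** *Condition (E1) holds for every $n$. Condition (E2) holds if there are a constant $C$ and, for each nonzero $\xi\in N^*$, a $C$-Lipschitz function $f_\xi$ on $X$ such that:*

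- *$\big|f_\xi(\gamma^{-1}o)-\log|\gamma\xi|\big|\le C$ for all $\gamma$;*
- *every set $\{f_\xi>a\}$ is nonempty and has no reduced homology below degree $n$.*

*Proof.* We compute the homology of open subsets of $X$ with singular simplices of diameter less than 1.

By cocompactness, each ball of $X$ contracts within a concentric ball whose radius depends only on the original radius. By induction on dimension we get a chain map $\alpha$, from the $n$-skeleton of $\Delta(D)$ to singular chains, which sends $\gamma$ to $\gamma^{-1}o$ and moves supports a bounded distance.

For each $y\in X$ choose $\beta(y)\in\Gamma$ with $\beta(y)^{-1}o$ at bounded distance from $y$. Applying $\beta$ to the vertices of singular simplices gives a chain map back to some $\Delta(D')$. Coning inductively to the first vertex gives a homotopy between $\beta\alpha$ and the inclusion. It also moves supports a bounded distance, and we enlarge $D'$ to contain it.

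Let $z$ be a reduced cycle of degree less than $n$ in $\Delta_\xi(D,1)$. Then $\alpha z$ lies in $\{f_\xi>-C'\}$, and it bounds there. Applying $\beta$ and the homotopy, $z$ bounds in $\Delta_\xi(D',\varepsilon)$, with $D'$ and $\varepsilon$ independent of $\xi$. This complex is nonempty because $\{f_\xi>0\}$ is. The same argument without $f_\xi$ proves (E1). ∎

The first criterion uses central elements. We say that $z\in\Gamma$ **expands** a subbundle of $N^*$ if $|z\xi|\ge2|\xi|$ on it.

**Proposition 6.2.** *Suppose that $N^*=N_1\oplus\dots\oplus N_l$ is a sum of continuous invariant subbundles, and that any collection of at most $n+1$ of them is expanded by a common central element. Then $\Gamma\ltimes M$ is $n$-elliptic.*

*Proof.* Write $\xi=\sum\xi_i$ and discard the zero components. For a nonempty set $J$ of remaining indices, put
$$A_J(D,\lambda)=\bigcap_{i\in J}\Delta_{\xi_i}(D,\lambda).$$

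Let $|J|\le n+1$, and let $z$ be a central element expanding the $N_i$ with $i\in J$. Multiplication by $z$ preserves $A_J(D,\lambda)$, and it moves vertices by the distance $d(o,zo)$. A reduced cycle $y$ of degree less than $n$ in $A_J(D,\lambda)$ bounds a chain $c$ in some $\Delta(D_1)$, by (E1). For large $e$, the chain $z^ec$ lies in $A_J(D_1,\lambda)$. Also $y$ is homologous to $z^ey$ through $e$ prisms in $A_J(D+d(o,zo),\lambda)$. Hence $A_J(D,\lambda)\subset A_J(D',\lambda)$ is $n$-null, with $D'$ depending only on $D$.

Let $U(D,\lambda)=\bigcup_i\Delta_{\xi_i}(D,\lambda)$, and let $\Delta$ be the complex of all tuples in $\Gamma$. The Mayer–Vietoris spectral sequence reads
$$E^1_{a,b}=\bigoplus_{|J|=a+1}H_b(\Delta,A_J)\ \Longrightarrow\ H_{a+b}(\Delta,U).$$
Passing from $D$ to $D'$ induces zero on $E^1_{a,b}$ for $a+b\le n$. Doing so $n+1$ times makes $U(D,\lambda)\subset U(D'',\lambda)$ $n$-null.

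Finally, $|\gamma\xi|$ is comparable to $\max_i|\gamma\xi_i|$. So $\Delta_\xi(D,1)\subset U(D,\lambda)$ and $U(D'',\lambda)\subset\Delta_\xi(D'',\varepsilon)$, for some $\lambda$ and $\varepsilon$ independent of $\xi$. ∎

The second criterion uses the convexity behind real Kempf–Ness theory [RS]. Let $H$ be a connected semisimple Lie group with finite center, with Cartan decomposition $\mathfrak k\oplus\mathfrak p$ and symmetric space $X=H/K$. Let $V$ be a finite-dimensional real representation, with an inner product for which $\mathfrak k$ is skew and $\mathfrak p$ is symmetric. A nonzero $v\in V$ is **minimal** if it is orthogonal to $\mathfrak pv$.

**Proposition 6.3.** *Let $\Gamma\subset H$ be a closed cocompact subgroup acting on $M$. Let $\Phi:N^*\to V$ be continuous, $\Gamma$-equivariant, and linear and injective on fibers. If $\dim\mathfrak pv>n$ for every minimal vector $v\in H\cdot\Phi(N^*)$, then $\Gamma\ltimes M$ is $n$-elliptic.*

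*Proof.* We apply Lemma 6.1 to $f(hK)=\log|h^{-1}\Phi(\xi)|$. By compactness $|\Phi(\xi)|$ is comparable to $|\xi|$, so only the superlevel sets need attention.

Put $v=h^{-1}\Phi(\xi)$, and split it into eigenvectors $v_\theta$ of $Y\in\mathfrak p$. Along the geodesic $h\exp(aY)K$,
$$f=\tfrac12\log\textstyle\sum_\theta e^{-2a\theta}|v_\theta|^2 .$$
So $f$ is smooth, convex and uniformly Lipschitz. Its critical set $X_0$ is its set of minima, and $hK\in X_0$ exactly when $v$ is minimal. In that case the formula shows that
$$X_0=\{h\exp(Y)K:Y\in\mathfrak p,\ Yv=0\}.$$
Thus $X\setminus X_0$ is either $X$ or has the homotopy type of a sphere of dimension $\dim\mathfrak pv-1\ge n$.

By convexity, $|\nabla f|$ does not decrease along the gradient flow. So $f\to\infty$ along the flow, uniformly on compact subsets of $X\setminus X_0$. Hence $\{f>a\}\subset X\setminus X_0$ is a homology equivalence for $a\ge\inf f$. For smaller $a$, the superlevel set is $X$. ∎

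*Proof of Corollary 1.4.* Part a) follows from Proposition 6.2, with $X=\mathbb R^l$, and Theorem 1.2.

In b), $\Gamma$ is a cocompact lattice in $H=SL_m(\mathbb R)$, and $X$ has dimension $d=\frac{m(m+1)}2-1$. We have $T^*M=M\times V$, where $V=M_m(\mathbb R)$ with the action $h\cdot v=(h^{-1})^{\mathsf T}v$. A nonzero $v$ is minimal exactly when $vv^{\mathsf T}$ is scalar. Then $v$ is invertible and $\dim\mathfrak pv=d$. So the action is $(d-1)$-elliptic, and Theorem 1.2 applies.

The identity matrix gives a covector with $|\gamma\xi|\to\infty$, and $H^d(\Gamma,\mathbb C\Gamma)=H^d_c(X)\ne0$. By Theorem 1.3 the cohomology is infinite-dimensional in degree $d$. It vanishes above degree $d$. ∎

**Example 6.4.**

a) Let $\mathbb Z^l$ act on $\mathbb T^{l+1}$ as a finite index group of units of a totally real field of degree $l+1$. Any $l$ of the $l+1$ Lyapunov functionals are linearly independent, so the action is $(l-1)$-elliptic. A covector with no zero eigencomponent satisfies $|\gamma\xi|\to\infty$. So for every $E$ of positive rank, the cohomology is finite-dimensional below degree $l$ and infinite-dimensional in degree $l$. For trivial coefficients these groups were computed in [KK].

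b) Let $M$ be a flag manifold of $H$, and $\Phi$ the moment map of $T^*M$. Its values are nilpotent, so none is minimal. Hence every closed cocompact subgroup of $H$ acts $n$-elliptically on $M$, for all $n$. This places the finiteness for principal series found in [BO] within Theorem 1.2.

## 7. The first infinite-dimensional degree

This final section proves Theorem 1.3. If $H^{n+1}$ were finite-dimensional, we could solve cohomological equations without losing derivatives. Testing the solutions on wave packets would then trivialize every class in $H^{n+1}(\Gamma,\mathbb C\Gamma)$.

Let $\Delta$ be the complex of all tuples $\sigma=(\gamma_0,\dots,\gamma_p)$ in $\Gamma$. We take each $L$ to be a finite set times $M$, so that $\Delta_x(L)=\Delta(L)$ does not depend on $x$.

Cochains of $\Gamma\ltimes M$ identify with maps $c$ from $\Delta$ to $C^\infty(M,E)$ such that $c(\sigma\gamma)=\gamma^{-1}c(\sigma)$. We choose signs so that $\delta$ is dual to the boundary $\partial$. Similarly, $H(\Gamma,\mathbb C\Gamma)$ is computed by the scalar cochains on $\Delta$ that have finite support on each $\Delta(L)$. We call these **finite** cochains.

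*Proof of Theorem 1.3.* Suppose that $H^{n+1}(\Gamma\ltimes M,E)$ is finite-dimensional. Let $z$ be a finite $(n+1)$-cocycle. We will find a finite primitive of $z$, which contradicts the hypothesis. Let $\xi\in T_x^*M$ be the given covector. Its stabilizer is finite, hence trivial. Put $m(\sigma)=\min_i|\gamma_i\xi|$.

*Step 1: a chain map that doubles $m$.* Apply Proposition 3.5 a) and c) with trivial coefficients. A tuple $\sigma$ determines a point of $\Sigma_p$, namely the string of arrows $\gamma_i\gamma_{i-1}^{-1}$ starting at the covector $\gamma_0\xi$. A vertex at this point is a constant $\gamma\in\Gamma$, and we assign to it the element $\gamma\gamma_0$.

Evaluating the formal operators at these points gives chain maps $f$ and $q$ on $\Delta$, homotopic to the identity. The points attached to the $p$-simplices of $\Delta(L)$ stay in a compact set. So on each $\Delta(L)$ these maps and their homotopies have bounded $\ell^1$-norm, and they move vertices by left multiplication by elements of a finite set.

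Since $L_Q$ does not depend on $\lambda$, we can take $\lambda$ so large that
$$\theta=fq=1-\partial J-J\partial$$
has the following property. For $\sigma$ of dimension $\le n$, the chain $\theta\sigma$ consists of simplices $\sigma'\in\Delta(L_F)$ with $m(\sigma')\ge2m(\sigma)$. The homotopy $J$ is bounded in the sense just described.

Let $\omega(\gamma)$ be the norm of $\gamma^{-1}$ on $L^2(M,E)$. It is submultiplicative. Hence there is a constant $C_1$ such that the $\ell^1$-norm of $\theta^i\sigma$, with simplices weighted by $\omega$ of their first vertex, is $O(C_1^i)$ for each such $\sigma$.

*Step 2: solving without loss.* For $u\in C^\infty(M,E)$, define the cocycle
$$z_u(\sigma)=\textstyle\sum_\gamma z(\sigma\gamma)\,\gamma u .$$
By Theorem 1.2, $H^{n+1}$ is Hausdorff. So $u\mapsto[z_u]$ is given by finitely many distributions. Fix $r$ so large that they are continuous on $W^r$, that Lemma 5.1 holds, and that $2^r>C_1$.

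Write $1-T=\delta h+h\delta$. As the groupoid is étale, $h$ is built from operators of order zero and pullbacks by local diffeomorphisms, so it is continuous on $W^r_{loc}$. The conditions $[z_u]=0$ and $\iota hz_u\in B_1$ therefore define a subspace $\mathcal V\subset C^\infty(M,E)$ cut out by finitely many $W^r$-continuous functionals.

For $u\in\mathcal V$ write $z_u=\delta c$, and put $b_u=\sum_iT^ihz_u$. By Lemma 5.1,
$$\|b_u(\sigma)\|_r\le C_\sigma\|u\|_r .$$
Moreover $(1-T)(c-b_u)=\delta hc$ is a cocycle. By Proposition 5.2, $z_u-\delta b_u$ lies in a fixed finite-dimensional space of smooth cochains. Its norm there is $O(\|u\|_r)$.

*Step 3: wave packets.* In coordinates centered at $x$, let $e_\nu$ be the section $e^{i\nu\xi\cdot y-\nu|y|^2/2}e(y)$, normalized in $L^2$. Here $e$ is a fixed section supported in the chart with $e(x)\ne0$, and $\nu\to\infty$. We use the following standard properties.

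- $\|e_\nu\|_r=O(\nu^r)$, and $\langle v,e_\nu\rangle=O(\nu^{-\infty})$ for smooth $v$.
- $\langle\gamma e_\nu,e_\nu\rangle\to0$ for $\gamma\ne1$, because $\gamma\xi\ne\xi$.
- The adjoint of $\gamma^{-1}$ sends $e_\nu$ to a wave packet at $\nu\gamma\xi$. Its $W^{-r}$-norm is asymptotically at most $C\omega(\gamma)(\nu|\gamma\xi|)^{-r}$, with $C$ independent of $\gamma$.

Choose $u_\nu\in\mathcal V$ so that $u_\nu-e_\nu$ lies in a fixed finite-dimensional space of smooth sections and has norm $O(\nu^r)$. Then $\langle z_{u_\nu}(\sigma),e_\nu\rangle\to z(\sigma)$, while the pairing of $z_{u_\nu}-\delta b_{u_\nu}$ with $e_\nu$ tends to zero.

We have $b_u(\sigma)=\gamma_0^{-1}b_u(\sigma\gamma_0^{-1})$, and $\sigma\gamma_0^{-1}$ takes finitely many values on the $n$-simplices of each $\Delta(L)$. So along a subsequence all the limits $b(\sigma)=\lim\langle b_{u_\nu}(\sigma),e_\nu\rangle$ exist, and they satisfy
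$$\delta b=z,\qquad|b(\sigma)|\le C\,\omega(\gamma_0)\,|\gamma_0\xi|^{-r}\quad\text{for }\sigma\in\Delta(L_F).$$

*Step 4: a finite primitive.* By Steps 1 and 3, $b(\theta^N\sigma)=O(C_1^N2^{-Nr})\to0$ for each $n$-simplex $\sigma$. For an $(n+1)$-simplex $\rho$, the identity $1-\theta=\partial J+J\partial$ gives
$$z(\rho)=b(\partial\rho)=\sum_{i<N}z(J\theta^i\partial\rho)+b(\theta^N\partial\rho).$$
Hence $z=\delta y$, where $y=\sum_{i\ge0}z\circ J\circ\theta^i$.

The cochain $z\circ J$ is finite. Let $m_0$ bound $m$ on its support in $\Delta(L_F)$. For $i\ge1$, the term $z(J\theta^i\sigma)$ vanishes unless $2^im(\sigma)\le m_0$. Since $|\gamma\xi|\to\infty$, only finitely many pairs $(i,\sigma)$ with $\sigma\in\Delta(L)$ satisfy this inequality. So $y$ is finite, as required. ∎

## References

[AT] H. Abels, A. Tiemeyer, *Compactness properties of locally compact groups*, Transform. Groups 2 (1997).

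[AH] J. A. Álvarez López, G. Hector, *The dimension of the leafwise reduced cohomology*, Amer. J. Math. 123 (2001).

[AL] A. Antonevich, A. Lebedev, *Functional differential equations I: C\*-theory*, Longman, 1994.

[AC] C. Arias Abad, M. Crainic, *Representations up to homotopy and Bott's spectral sequence for Lie groupoids*, Adv. Math. 248 (2013).

[BT] V. Baladi, M. Tsujii, *Anisotropic Hölder and Sobolev spaces for hyperbolic diffeomorphisms*, Ann. Inst. Fourier 57 (2007).

[BR] R. Bieri, B. Renz, *Valuations on free resolutions and higher geometric invariants of groups*, Comment. Math. Helv. 63 (1988).

[BO] U. Bunke, M. Olbrich, *Cohomological properties of the smooth globalization of a Harish-Chandra module*, arXiv:math/9508203.

[BHQ] K.-U. Bux, E. Hartmann, J. P. Quintanilha, *Geometric invariants of locally compact groups: the homological perspective*, arXiv:2411.13272.

[CS] H. Cartan, J.-P. Serre, *Un théorème de finitude concernant les variétés analytiques compactes*, C. R. Acad. Sci. Paris 237 (1953).

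[C] M. Crainic, *Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes*, Comment. Math. Helv. 78 (2003).

[CMS] M. Crainic, J. N. Mestre, I. Struchiner, *Deformations of Lie groupoids*, arXiv:1510.02530.

[dHOS] M. del Hoyo, C. Ortiz, F. Studzinski, *On the cohomology of differentiable stacks*, arXiv:2410.02570.

[GL] Y. Guedes Bonthonneau, T. Lefeuvre, *Radial source estimates in Hölder–Zygmund spaces for hyperbolic dynamics*, arXiv:2011.06403.

[H] L. Hörmander, *The analysis of linear partial differential operators I, III*, Springer.

[KK] A. Katok, S. Katok, *Higher cohomology for abelian groups of toral automorphisms*, Ergodic Theory Dynam. Systems 15 (1995).

[KNT] A. Katok, V. Niţică, A. Török, *Non-abelian cohomology of abelian Anosov actions*, Ergodic Theory Dynam. Systems 20 (2000).

[MM] S. Matsumoto, Y. Mitsumatsu, *Leafwise cohomology and rigidity of certain Lie group actions*, Ergodic Theory Dynam. Systems 23 (2003).

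[RS] R. W. Richardson, P. J. Slodowy, *Minimum vectors for real reductive algebraic groups*, J. London Math. Soc. 42 (1990).

[S] K. S. Sarkaria, *A finiteness theorem for foliated manifolds*, J. Math. Soc. Japan 30 (1978).
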